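\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ff}{\mathsf{f}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{The structure of the higher rank Racah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S37, 16S15, 17B35, 81R12}

\begin{abstract}
The algebra $R(n)$ defined by the higher rank Racah relations is determined for every $n\geq 3$. It is shown to be a fibre product of the diagonal centralizer of $\mathfrak{sl}_2$, of $\binom{n+1}{4}$ copies of the rank one Racah algebra, and of a commutative toric algebra. An explicit basis, the Hilbert series, the minimal prime ideals and the center are obtained. For $n\geq 4$, the algebra has zero divisors but no nonzero nilpotent elements, and the known Casimir elements do not generate its center. When the $n+1$ quadratic Casimir elements take fixed values, at least five of them nonzero, the kernel of the map onto the centralizer has dimension exactly $2^n-n-1$. Presentations of $R(n)$ and of the centralizer with the least possible numbers of generators and relations are given.
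\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to describe completely the algebra that is defined by the higher rank Racah relations. In particular, we shall find exactly how much larger it is than the algebra of intermediate Casimir operators from which these relations were extracted.

The rank one Racah algebra goes back to the work of Granovskii and Zhedanov on $6j$-symbols \cite{GZ}. It governs the recoupling of three representations of $\mathfrak{su}(1,1)$ and the symmetries of the generic superintegrable system on the $2$-sphere \cite{GVZ}. Its structure is well understood. Bockting-Conrad and Huang \cite{BH} proved that its universal form has a Poincar\'e--Birkhoff--Witt (PBW) basis and no zero divisors, and that its center is generated by the structure constants and one Casimir element.

The generalization to higher rank is due to De Bie, Genest, van de Vijver and Vinet \cite{DGVV}, who met it in their study of the $\mathbb{Z}_2^n$ Laplace-Dunkl operator. Let $C^A$, with $A\subset[n]=\{1,\ldots,n\}$, be the intermediate Casimir operators in the $n$-fold tensor power of $\mathcal{U}(\mathfrak{su}(1,1))$. Put $P_{ii}=2C^i$ and $P_{ij}=C^{ij}-C^i-C^j$. By \cite[Proposition 3]{DGVV} one has, for distinct indices,
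\begin{subequations}\label{Racah}
\begin{align}
&P_{ii}\text{ is central},\qquad [P_{ij},P_{kl}]=0,\qquad [P_{ij},P_{jk}]=2F_{ijk},\label{Ra}\\
&[P_{jk},F_{ijk}]=P_{ik}(P_{jk}+P_{jj})-(P_{jk}+P_{kk})P_{ij},\label{Rb}\\
&[P_{kl},F_{ijk}]=P_{ik}P_{jl}-P_{il}P_{jk},\label{Rc}\\
&[F_{ijk},F_{jkl}]=F_{jkl}P_{ij}-F_{ikl}(P_{jk}+P_{jj})-F_{ijk}P_{jl},\label{Rd}\\
&[F_{ijk},F_{klm}]=F_{ilm}P_{jk}-P_{ik}F_{jlm},\label{Re}
\end{align}
\end{subequations}
where $P$ is symmetric and $F$ is totally antisymmetric. As in \cite{CGPV}, we write $R(n)$ for the unital associative $\C$-algebra with these generators and relations. Its realizations and its links with multivariate Racah polynomials are reviewed in \cite{DIVV}; see also \cite{Iliev}.

The closest earlier work is that of Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV}. They observed that \eqref{Racah} does not exhaust the relations between the $C^A$. They constructed $\binom n3+\binom n4$ central elements $w_{ijk}$ and $x_{ijkl}$ of $R(n)$, proved that the quotient by these elements is the centralizer $Z(n)$ of the diagonal $\mathfrak{sl}_2$ in $\mathcal{U}(\mathfrak{sl}_2)^{\otimes n}$, and computed the Hilbert series of $Z(n)$. An action of the symmetric group $S_5$ on $Z(4)$ was found by Cramp\'e, Frappat and Ragoucy \cite{CFR}. Post and Bertrand \cite{PB} gave another definition of $R(n)$, showed that it agrees with the one above, and examined the Jacobi identities in rank two. These results leave open the size and the structure of the kernel of $R(n)\to Z(n)$. To our knowledge, neither a basis nor the center of $R(n)$ has been obtained for any $n\geq4$.

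We shall settle these questions in every rank. The main result, Theorem \ref{main}, provides an explicit basis of $R(n)$ and an embedding, with explicitly described image,
\[
R(n)\hookrightarrow Z(n)\times T\times\prod_{S}R(3).
\]
Here $S$ runs over the four-element subsets of $\{0,1,\ldots,n\}$, and $T$ is the commutative algebra generated by the products $a_ia_j$, $i\neq j$, of $n+1$ variables. For $n\geq4$ the factors correspond to the $\binom{n+1}{4}+2$ minimal prime ideals of $R(n)$. Thus the absence of zero divisors is special to rank one, and so is the description of the center by the usual Casimir elements. The key step is an exchange relation between the central elements, which reduces the problem to one about degree sequences of graphs.

The paper is arranged as follows. In Section 2, a symmetric presentation is given and the three kinds of quotients are introduced. The rank one case is recalled in Section 3. In Section 4, the relations of the associated graded algebra are derived. The main theorem is proved in Section 5. In Section 6, the center and the central quotients are determined. Minimal presentations are found in Section 7, and Section 8 contains concluding remarks.

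\section{A symmetric presentation and three kinds of quotients}

\subsection{An additional index}
Let $I$ be a finite set with at least four elements. Define $R_I$ as the algebra with generators $P_{ij}=P_{ji}$, $i\neq j\in I$, and relations
\begin{equation}\label{sym}
P_{ii}\text{ is central},\qquad [P_{ij},P_{kl}]=0,\qquad [P_{kl},F_{ijk}]=P_{ik}P_{jl}-P_{il}P_{jk},
\end{equation}
for distinct $i,j,k,l\in I$, where
\[
P_{ii}:=-\sum_{j\neq i}P_{ij},\qquad F_{ijk}:=\tfrac12[P_{ij},P_{jk}].
\]
We set $F_{ijk}=0$ when two indices coincide. Unless stated otherwise, $n\geq3$, $I=\{0,1,\ldots,n\}$ and $R=R_I$. The letter $S$ always denotes a four-element subset of $I$.

\begin{lemma}\label{L:sym}
The algebra $R$ is the algebra defined by \eqref{Ra}--\eqref{Rc} with indices in $[n]$. In $R$, the elements $F_{ijk}$ are totally antisymmetric, \eqref{Rb} holds for all indices in $I$, and
\begin{equation}\label{sums}
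\sum_{i\in I}P_{ij}=0,\qquad \sum_{i\in I}F_{ijk}=0.
\end{equation}
\end{lemma}

\begin{proof}
Impose at first only the first two relations in \eqref{sym}. Then $[P_{ii},P_{jk}]=0$ reads $[P_{ij}+P_{ik},P_{jk}]=0$, so that $F$ is antisymmetric, and $[P_{jj},P_{jk}]=0$ is the second identity in \eqref{sums}. Conversely, assume \eqref{Ra} and put $P_{0i}=-\sum_{j\in[n]}P_{ij}$. The antisymmetry of $F$ implies that $[P_{0i},P_{jk}]=0$ for distinct $i,j,k\in[n]$ and that $P_{00}=\sum_{i,j\in[n]}P_{ij}$ is central. Hence the first two relations in \eqref{sym} define the same algebra as \eqref{Ra}.

In this algebra, let $X(ij|kl)=[P_{kl},F_{ijk}]-P_{ik}P_{jl}+P_{il}P_{jk}$. Since $P_{kl}$ commutes with $P_{ij}$ and with $P_{jk}+P_{jl}$, one has $[P_{kl},F_{ijk}+F_{ijl}]=0$ and $[P_{kl},F_{ijk}]=[P_{ij},F_{lkj}]$. Moreover $P_{il}+P_{jl}+P_{kl}$ commutes with $F_{ijk}$. It follows that
\begin{equation}\label{Xsym}
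\begin{gathered}
X(ij|kl)=-X(ji|kl)=-X(ij|lk)=X(kl|ij),\\
X(ij|kl)+X(jk|il)+X(ki|jl)=0.
\end{gathered}
\end{equation}
As $P_{ij}+P_{jk}+P_{ki}$ also commutes with $F_{ijk}$, summation over $l$ gives
\[
\sum_{l\in I\setminus\{i,j,k\}}X(ij|kl)=[P_{ij},F_{kij}]-P_{kj}(P_{ij}+P_{ii})+(P_{ij}+P_{jj})P_{ki}.
\]
The right-hand side is relation \eqref{Rb} for the triple $(k,i,j)$. Thus \eqref{sym} implies \eqref{Rb}. Conversely, \eqref{Rb} and \eqref{Rc} imply $X(ij|k0)=0$, and then all the $X$ vanish by \eqref{Xsym}.
\end{proof}

It will be seen in Lemma \ref{L:Omega} that \eqref{Rd} and \eqref{Re} hold in $R$, so that $R=R(n)$. That the commutators of two $F$'s follow from the Jacobi identity was noted in \cite{PB}.

Filter $R$ by $\deg P_{ij}=2$ and $\deg F_{ijk}=3$, and let $R_{\leq m}$ be the part of degree at most $m$. By Lemma \ref{L:sym}, a commutator $[P,P]$ lies in $R_{\leq3}$ and a commutator $[P,F]$ lies in $R_{\leq4}$. The Jacobi identity then places $[F,F]$ in $R_{\leq5}$. Hence $B=\gr R$ is a commutative Poisson algebra with a bracket of degree $-1$. It is generated by the symbols $p_{ij}$ and $f_{ijk}$ of $P_{ij}$ and $F_{ijk}$.

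\subsection{The centralizer}
Let $\g=\mathfrak{sl}_2$, with $[A_0,J_\pm]=\pm J_\pm$ and $[J_-,J_+]=2A_0$, and let $G=SL_2(\C)$. Denote by $U_I$ the tensor product of copies of $\mathcal{U}(\g)$ indexed by $I$, and by $\Delta:\g\to U_I$ the diagonal embedding. The elements
\[
\mathcal{P}_{ij}=2A_0^{(i)}A_0^{(j)}-J_+^{(i)}J_-^{(j)}-J_-^{(i)}J_+^{(j)},\qquad i,j\in I,
\]
are $G$-invariant and satisfy \eqref{Racah} by \cite{DGVV}. Since $\sum_j\mathcal{P}_{ij}\in U_I\Delta(\g)$, there is a homomorphism
\[
\rho:R_I\to Z_I:=U_I^G/\big(U_I\Delta(\g)\big)^G,\qquad P_{ij}\mapsto\mathcal{P}_{ij}.
\]
The PBW theorem gives the decomposition $U_I=U_{[n]}\oplus U_I\Delta(\g)$ of $G$-modules. Therefore $Z_I\cong U_{[n]}^G=Z(n)$, and $\rho$ is the usual realization by intermediate Casimir operators. In particular $\rho(P_{00})=2C^{[n]}$. We write $K=\ker\rho$. This ideal is stable under all permutations of $I$.

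\subsection{Restriction to a subset}
Let $I'\subset I$ have at least four elements. Each monomial of the last relation in \eqref{sym} involves all four indices. Hence there is a surjective homomorphism
\[
\pi_{I'}:R_I\to R_{I'}
\]
which preserves $P_{ij}$ if $i,j\in I'$ and sends it to $0$ otherwise. Applying the counit to the tensor factors outside $I'$ gives a map $Z_I\to Z_{I'}$ compatible with $\pi_{I'}$. For $I'=S$, one obtains $\binom{n+1}4$ quotients $R_S\cong R(3)$.

\subsection{The toric quotient}
Let $a_i$, $i\in I$, be commuting variables. Put $\sigma=\sum_ia_i$ and $a_S=\prod_{i\in S}a_i$. By \eqref{sym} there is a homomorphism $\tau:R_I\to\C[a_0,\ldots,a_n]$ with
\[
\tau(P_{ij})=2a_ia_j\quad(i\neq j),\qquad \tau(P_{ii})=2a_i(a_i-\sigma),\qquad\tau(F_{ijk})=0.
\]
Its image $T=T_I$ is the toric ring of the second hypersimplex \cite{DST}.

By a \emph{graph} we mean a graph on $I$ without loops, multiple edges being allowed. A \emph{switch} replaces two edges $ik$, $jl$, with $i,j,k,l$ distinct, by $il$, $jk$. The following facts are classical \cite{Hakimi,DST}.

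\begin{lemma}\label{L:graph}
A vector $\beta\in\N^I$ is the degree sequence of a graph if and only if $|\beta|=\sum_i\beta_i$ is even and $\beta_i\leq|\beta|/2$ for all $i$. Two graphs with the same degree sequence are related by a sequence of switches.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, list each $i$ exactly $\beta_i$ times, in increasing order, and join the entries in positions $r$ and $r+|\beta|/2$.

For the second claim it suffices, by induction, to create a common edge of two graphs $\Gamma$, $\Gamma'$ that have none. Let $ij$ be an edge of $\Gamma$. If $\Gamma'$ has edges $ik$, $jl$ with $k\neq l$, switch them to $ij$, $kl$. Otherwise all edges of $\Gamma'$ at $i$ or $j$ end at one vertex $k$. Then $\Gamma$ has an edge $km$ with $m\notin\{i,j\}$, and we switch $ij$, $km$ to $ik$, $jm$.
\end{proof}

Consequently the monomials $a^\beta$, with $\beta$ as in the lemma, form a basis of $T$, and $T$ is the largest commutative quotient of $R$.

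\section{The rank one Racah algebra}
We shall need the following form of the PBW theorem of \cite{BH}. For $S=\{i<j<k<l\}$, put $F_S=F_{jkl}$.

\begin{lemma}\label{L:rank1}
The algebra $\gr R_S$ is the polynomial ring in the six $p_{ij}$, $i<j\in S$, and the symbol $f_S$ of $F_S$. In particular $R_S$ is a domain.
\end{lemma}

\begin{proof}
Take $S=\{0,1,2,3\}$ and set $x=P_{12}$, $y=P_{23}$, $F=F_{123}$, $c_i=P_{ii}$ and $q=P_{12}+P_{13}+P_{23}$. By Lemma \ref{L:sym}, $R_S$ is the algebra over $\C[c_1,c_2,c_3,q]$ with generators $x,y,F$ and relations $[x,y]=2F$, $[x,F]=X$, $[F,y]=Y$, where
\begin{align*}
X&=x^2+xy+yx+(c_2-q)x+(c_1+c_2)y-c_2q,\\
Y&=y^2+xy+yx+(c_2-q)y+(c_2+c_3)x-c_2q.
\end{align*}
Order words first by degree and then lexicographically, with $x<y<F$. The only overlap is $Fyx$. Its two reductions differ by $[x,Y]+[y,X]$, which is zero in the free algebra on $x$ and $y$. By the diamond lemma \cite{Bergman}, the monomials $x^ay^bF^k$ form a basis over $\C[c_1,c_2,c_3,q]$.
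\end{proof}

\section{The associated graded algebra}

\subsection{Consequences of the Jacobi identity}
It is convenient to collect the generators of $B$ in the exterior algebra over $B$ on generators $\theta_i$, $i\in I$. Let
\[
\pp_m=\sum_ip_{mi}\theta_i,\qquad \ff=\sum_{i<j<k}f_{ijk}\theta_i\theta_j\theta_k,\qquad u_{kl}=\theta_k-\theta_l,
\]
and
\[
W_{rst}=f_{rst}\,\ff+\tfrac12\pp_r\pp_s\pp_t.
\]
For two ordered triples $\gamma,\gamma'$, the coefficient of $\theta_{\gamma'}$ in $W_\gamma$ is
\[
W(\gamma|\gamma')=f_\gamma f_{\gamma'}+\tfrac12\det(p_{ij})_{i\in\gamma,\,j\in\gamma'}=W(\gamma'|\gamma).
\]
Let $\iota_k$ be the antiderivation $\partial/\partial\theta_k$. By \eqref{sums}, $\iota=\sum_k\iota_k$ annihilates $\pp_m$, $\ff$, $u_{kl}$ and $W_{rst}$.

The next lemma and part (i) of Lemma \ref{L:exchange} are the leading terms of identities found in \cite{CGPV}. We include a short derivation that covers the index $0$.

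\begin{lemma}\label{L:Jacobi}
For all $m$ and all distinct $r,s,t$ in $I$, one has
\begin{equation}\label{Brel}
\pp_m\ff=0,\qquad u_{rs}W_{rst}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_{kl}$ be the Poisson bracket with $p_{kl}$, acting on coefficients. Then
\begin{equation}\label{D}
D_{kl}\,\pp_m=-2f_{klm}u_{kl}\quad(m\neq k,l),\qquad D_{kl}\,\ff=u_{kl}\pp_k\pp_l.
\end{equation}
The first formula restates \eqref{Ra}. By \eqref{sym}, the two sides of the second one differ by $\theta_k\theta_l\eta$, where $\eta$ is free of $\theta_k$ and $\theta_l$. Both sides are annihilated by $\iota$, so $\eta=0$.

For distinct $i,j,k,l$, the derivations $D_{ij}$ and $D_{kl}$ commute. Using \eqref{D}, one finds
\[
0=[D_{ij},D_{kl}]\,\ff=-2u_{ij}u_{kl}\,g,\qquad g=f_{jkl}\pp_i-f_{ikl}\pp_j+f_{ijl}\pp_k-f_{ijk}\pp_l.
\]
Write $g=\sum_mg_m\theta_m$. Then $g_m=0$ for $m\notin\{i,j,k,l\}$, and $g_i+g_j=0$. Since $g$ is antisymmetric in $i,j,k,l$, the sum of any two of $g_i,g_j,g_k,g_l$ vanishes, whence $g=0$. As $g_m$ is the coefficient of $\theta_i\theta_j\theta_k\theta_l$ in $\pp_m\ff$, this proves the first identity. The second one follows from
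\[
0=D_{rs}(\pp_t\ff)=-2f_{rst}u_{rs}\ff+\pp_tu_{rs}\pp_r\pp_s=-2u_{rs}W_{rst}.\qedhere
\]
\end{proof}

\subsection{The exchange relation}
For $d\in S$ and $e\notin S$, we write $S-d+e$ for the set obtained by replacing $d$ with $e$. The proof of the next lemma uses only the commutativity of $B$ and the relations \eqref{sums} and \eqref{Brel}.

\begin{lemma}\label{L:exchange}
The following statements hold in $B$.
\begin{enumerate}[(i)]
\item $W(\gamma|\gamma')=0$ if $|\gamma\cap\gamma'|\leq1$. The element $\omega_S=W(rst|rsv)$ depends only on the set $S=\{r,s,t,v\}$, and $W(\gamma|\gamma)=-\sum_{S\supset\gamma}\omega_S$.
\item $\omega_Sf_\gamma=0$ if $\gamma\not\subset S$.
\item If $d\in S$, $e\notin S$ and $m\notin\{d,e\}$, then
\begin{equation}\label{exchange}
\omega_S\,p_{em}=\omega_{S-d+e}\,p_{dm}.
\end{equation}
\item If $i,j,k,l$ are distinct and $\{i,j,k,l\}\neq S$, then $\omega_S\,p_{ik}p_{jl}=\omega_S\,p_{il}p_{jk}$.
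\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $W_{rst}=W_{str}$ is annihilated by $u_{rs}$ and $u_{st}$. It is therefore a multiple of $u_{rs}u_{st}=\theta_r\theta_s+\theta_s\theta_t+\theta_t\theta_r$. This gives the first claim and shows that $W(rst|rsv)=W(str|stv)$. Since $W(rst|rsv)$ is also symmetric in $r,s$ and in $t,v$, it is totally symmetric. The last claim follows from $\iota W_\gamma=0$.

(ii) One has $\pp_r\iota_a+\iota_a\pp_r=p_{ra}$ and $\pp_r\ff=0$. Moving $\pp_t$, $\pp_s$, $\pp_r$ in turn to the right gives
\[
f_{abc}\,\pp_r\pp_s\pp_t=\pp_r\pp_s\pp_t\,\iota_c\iota_b\iota_a\ff=\det(p_{ij})_{i\in(r,s,t),\,j\in(a,b,c)}\;\ff.
\]
Hence $f_\gamma W_{\gamma'}=W(\gamma'|\gamma)\ff$ for any triples $\gamma,\gamma'$. If $\gamma\not\subset S$, there is a triple $\gamma'\subset S$ with $|\gamma\cap\gamma'|\leq1$. Then $f_\gamma W_{\gamma'}=0$ by (i), and $\pm\omega_S$ is a coefficient of $W_{\gamma'}$.

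(iii) Let $S=\{a,b,c,d\}$. By (i), the coefficient of $\theta_b\theta_c\theta_d\theta_e$ in $\pp_mW_{abc}$ is $p_{md}\,\omega_{S-d+e}-p_{me}\,\omega_S$. On the other hand, $\pp_mW_{abc}=\frac12\pp_m\pp_a\pp_b\pp_c$, which vanishes if $m\in\{a,b,c\}$. For the remaining $m$ it equals $-\pp_cW_{mab}$. The coefficient in question is then zero by (i), because $\{m,a,b\}$ and $\{b,c,d,e\}$ have only one element in common.

(iv) Let $Q=\{i,j,k,l\}$. We show that the three pairings of $Q$ give the same product with $\omega_S$. Suppose that $Q$ meets $S$, and label it so that $i\notin S$ and $j\in S$. By \eqref{exchange},
\[
\omega_S\,p_{ik}p_{jl}=\omega_{S-j+i}\,p_{jk}p_{jl}=\omega_S\,p_{il}p_{jk}.
\]
One of the pairs $\{i,k\}$, $\{j,k\}$ also has exactly one element in $S$. The same argument applied to this pair takes care of the third pairing. If $Q$ is disjoint from $S$, choose $d\neq d'$ in $S$. Two applications of \eqref{exchange} turn both sides of (iv) into $\omega_{S-d+i-d'+j}\,p_{dk}p_{d'l}$.
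\end{proof}

\subsection{The Casimir elements}
Identify $\g$ with its dual by the trace form. For the PBW filtration, $\gr Z(n)$ is the algebra $\mathcal{O}=\C[\g^n]^G$ of invariants of $n$ traceless matrices $v_1,\ldots,v_n$. The map $\gr\rho$ sends $p_{ij}$ to $\tr(v_iv_j)$ and, up to a fixed sign, $f_{ijk}$ to $\tr(v_iv_jv_k)$, where $v_0=-v_1-\cdots-v_n$.

As in \cite{CGPV}, we use the fundamental theorems of invariant theory for $SO_3$ \cite{Weyl,Drensky}. They state that $\mathcal{O}$ is generated by the images of the $p_{ij}$ and $f_{ijk}$ with indices in $[n]$, and that its ideal of relations is generated by the $W(\gamma|\gamma')$ and the coefficients of the $\pp_m\ff$, again with indices in $[n]$. By multilinearity these relations remain true when the index $0$ is allowed. Thus $\gr\rho$ is surjective, and Lemmas \ref{L:Jacobi} and \ref{L:exchange}(i) give
\begin{equation}\label{grK}
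\gr K=\ker(\gr\rho)=\sum_S\omega_SB.
\end{equation}

\begin{lemma}\label{L:Omega}
One has $K\cap R_{\leq5}=0$ and $R=R(n)$. For each $S$ there is a unique $\Omega_S\in K\cap R_{\leq6}$ with symbol $\omega_S$. These elements are central and generate $K$. Moreover
\begin{equation}\label{images}
\pi_{I'}(\Omega_S)=\begin{cases}\Omega_S&\text{if }S\subset I',\\0&\text{otherwise,}\end{cases}
\qquad\quad \tau(\Omega_S)=4(\sigma^2-1)\,a_S.
\end{equation}
\end{lemma}

\begin{proof}
The $\omega_S$ have degree $6$. Hence \eqref{grK} shows that $K\cap R_{\leq5}=0$, that $\Omega_S$ exists and is unique, and that the $\Omega_S$ generate $K$. The two sides of \eqref{Rd}, or of \eqref{Re}, differ by an element of $K\cap R_{\leq5}$, so these relations hold in $R$. Every term of $\omega_S$ involves all the indices of $S$. The formula for $\pi_{I'}(\Omega_S)$ therefore follows from uniqueness.

Given $a_1,\ldots,a_n\in\C$, consider the tensor product of the lowest weight Verma modules with these lowest weights for $A_0$. The algebra $Z(n)$ preserves its lowest weight line. On this line, $P_{ij}$ acts as $2a_ia_j$ and $P_{ii}$ as $2a_i(a_i-1)$, for $i\neq j$ in $[n]$. This character is $\tau$ evaluated at $a_0=1-a_1-\cdots-a_n$. It follows that the even polynomial $\tau(\Omega_S)$ vanishes when $\sigma=1$, and so is divisible by $\sigma^2-1$. Its component of degree $6$ is
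\[
\tfrac12\det\big(\tau(P_{ij})\big)_{i\in(r,s,t),\,j\in(r,s,v)}=4\sigma^2a_S,\qquad S=\{r,s,t,v\}.
\]
Thus $\tau(\Omega_S)=(\sigma^2-1)(4a_S+q_2+q_0)$, with $q_k$ homogeneous of degree $k$. An element of $T$ of degree $2m$ has degree at most $m$ in each variable. Applied to the component $\sigma^2q_2-4a_S$, this gives $q_2=0$. Applied to $\sigma^2q_0$, it gives $q_0=0$.

Finally, $[P_{ij},\Omega_S]$ lies in $K\cap R_{\leq7}$. This space is spanned by the $\Omega_{S'}$, since $B$ has no elements of degree $1$. The map $\tau$ is injective on it and annihilates commutators, so $\Omega_S$ is central.
\end{proof}

\begin{remark}
By uniqueness, the $\Omega_S$ are permuted by the permutations of $I$ and span the same space as the central elements of \cite{CGPV}. More precisely, $w_{ijk}=-\sum_{S\supset\{i,j,k\}}\Omega_S$, and $\Omega_{\{i,j,k,l\}}$ is the element
\[
x_{ijkl}=F_{ijk}F_{jkl}+\tfrac12\det P_{ijk}^{jkl}+\tfrac12(F_{ijl}+F_{ikl})P_{jk}-\tfrac13(P_{ij}P_{kl}+P_{ik}P_{jl}+P_{il}P_{jk}),
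\]
where $\det P_{ijk}^{jkl}$ is the symmetrized minor with rows $i,j,k$ and columns $j,k,l$. This expression will not be needed.
\end{remark}

\section{A basis for the higher rank Racah algebra}

\subsection{Three families of elements}
In the products below, the factors are taken in any fixed order.

\smallskip
(A) Let $Y$ be a semistandard Young tableau with entries in $[n]$ and at most three rows, having an even number of columns of height one and an even number of columns of height two. Group these columns into consecutive pairs. Let $M_Y$ be the product of
\begin{itemize}
\item $F_{ijk}$ for each column $(i,j,k)$,
\item $P_{ik}P_{jl}-P_{il}P_{jk}$ for each pair of columns $(i,j)$, $(k,l)$,
\item $P_{ij}$ for each pair of columns $(i)$, $(j)$.
\end{itemize}
Indices from different columns may coincide here.

\smallskip
(B) For each $S$, consider the elements
\[
\Omega_S\,F_S^{\,k}\prod_{i<j\in S}P_{ij}^{k_{ij}},\qquad k,\,k_{ij}\in\N.
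\]

(C) Let $\mathcal{A}$ be the set of all $\alpha\in\N^I$ with at least five nonzero entries, such that $|\alpha|$ is even and $\alpha_i<|\alpha|/2$ for all $i$. For a graph $\Gamma$, call $\mathbf{1}_S+\deg\Gamma$ the \emph{weight} of the pair $(S,\Gamma)$; here $\mathbf{1}_S$ is the indicator vector of $S$ and $\deg\Gamma$ is the degree sequence. If $\Gamma$ has an edge that is not contained in $S$, the weight lies in $\mathcal{A}$. Every $\alpha\in\mathcal{A}$ arises in this way. Indeed, at most one entry of $\alpha$ equals $|\alpha|/2-1$, so one can let $S$ index four largest entries and apply Lemma \ref{L:graph} to $\alpha-\mathbf{1}_S$. Choose a pair $(S,\Gamma)$ of weight $\alpha$ and put
\[
M_\alpha=\Omega_S\prod_{ij\in\Gamma}P_{ij}.
\]
This element has degree $|\alpha|+2$. By \eqref{images},
\begin{equation}\label{Malpha}
\rho(M_\alpha)=0,\qquad \pi_{S'}(M_\alpha)=0\ \text{ for all }S',\qquad\tau(M_\alpha)=2^{|\alpha|/2}(\sigma^2-1)\,a^\alpha.
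\end{equation}

The symbols of the elements (A) are mapped by $\gr\rho$ to a basis of $\mathcal{O}$. This is the standard monomial basis \cite{DP}, and it can be checked as follows. Take orthonormal coordinates $x_i,y_i,z_i$ for $v_i$, and the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>z_n$. The leading monomial attached to $M_Y$ is the product of the $x$'s, $y$'s and $z$'s indexed by the first, second and third rows of $Y$. It determines $Y$, which proves independence. The $GL_3$-module of highest weight $\lambda$ has a line of $SO_3$-invariants if $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ are even, and no invariants otherwise. By Cauchy's formula, the number of tableaux with $m$ boxes is thus the dimension of $\mathcal{O}$ in degree $m$.

\begin{lemma}\label{L:span}
The ideal $\sum_S\omega_SB$ is spanned by the symbols of the elements \emph{(B)} and \emph{(C)}.
\end{lemma}

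\begin{proof}
Consider $\omega_S\mu$, where $\mu$ is a monomial in the $f_\gamma$ and the $p_{ij}$ with $i\neq j$. By Lemma \ref{L:exchange}(ii), we may assume that every factor $f_\gamma$ has $\gamma\subset S$. For such $\gamma$, the same lemma and \eqref{sums} give $\omega_Sf_\gamma=\pm\omega_Sf_S$. So if all indices of $\mu$ lie in $S$, then $\pm\omega_S\mu$ is the symbol of an element (B).

Otherwise $\mu$ has a factor $p_{em}$ with $e\notin S$. If it also has a factor $f_\gamma$, choose $d\in\gamma\setminus\{m\}$. Then $\omega_Sp_{em}f_\gamma=\omega_{S-d+e}\,p_{dm}f_\gamma=0$. We are left with the products $\omega_Sp_\Gamma=\omega_S\prod_{ij\in\Gamma}p_{ij}$ whose weight $\alpha$ lies in $\mathcal{A}$. We claim that they depend only on $\alpha$.

First fix $S$. By Lemma \ref{L:graph}, it suffices to show that a switch of $\Gamma$ leaves $\omega_Sp_\Gamma$ unchanged. If the four vertices of the switch do not form the set $S$, this is Lemma \ref{L:exchange}(iv). If they do, $\Gamma$ has a further edge $em$ with $e\notin S$. Use \eqref{exchange} on this edge to change $S$, perform the switch, and use \eqref{exchange} again to return to $S$.

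Now let $(S,\Gamma)$ and $(S',\Gamma')$ have weight $\alpha$, with $S\neq S'$. Both graphs have the same number $r$ of edges. Take $d\in S\setminus S'$ and $e\in S'\setminus S$. In $\Gamma$, the vertex $e$ has degree $\alpha_e\geq1$. The vertex $d$ has degree $\alpha_d-1\leq r-1$, because $\alpha_d$ is its degree in $\Gamma'$. If all edges of $\Gamma$ at $e$ end at $d$, there is therefore an edge $kl$ avoiding both $d$ and $e$, and we switch $ed$, $kl$ to $ek$, $dl$. We may thus assume that $\Gamma$ has an edge $em$ with $m\neq d$. Then \eqref{exchange} replaces $S$ by $S-d+e$ and preserves the weight. Induction on $|S\setminus S'|$ proves the claim.
\end{proof}

\subsection{The main theorem}
The quotients of Section 2 have quotients in common. Both $Z(n)$ and $R_S$ map onto $Z_S$. Both $T$ and $R_S$ map onto $T_S$, the first by setting $a_i=0$ for $i\notin S$. Both $Z(n)$ and $T$ map onto $\overline T=T/\tau(K)$, where $\tau(K)$ is the ideal generated by the $(\sigma^2-1)a_S$. We can now state the main result.

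\begin{theorem}\label{main}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item The elements \emph{(A)}, \emph{(B)} and \emph{(C)} form a basis of $R(n)$, and their symbols form a basis of $\gr R(n)$.
\item The homomorphism
\[
\Phi=\big(\rho,\tau,(\pi_S)_S\big):R(n)\longrightarrow Z(n)\times T\times\prod_SR_S
\]
is injective. Its image consists of all $(z,y,(r_S))$ such that $z$ and $y$ agree in $\overline T$ and, for every $S$, $z$ and $r_S$ agree in $Z_S$ while $y$ and $r_S$ agree in $T_S$.
\item The algebra $\gr R(n)$ is reduced. It is the commutative algebra with symmetric generators $p_{ij}$, antisymmetric generators $f_{ijk}$, and defining relations \eqref{sums} and \eqref{Brel}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{grK} and Lemma \ref{L:span}, the symbols of the three families span $B$. Suppose that a linear combination of them is annihilated by $\gr\rho$, $\gr\tau$ and all the $\gr\pi_S$. Applying $\gr\rho$ shows that the coefficients of (A) vanish. The map $\gr\pi_S$ annihilates (C) and the elements (B) attached to the sets $S'\neq S$. It sends those attached to $S$ to $\omega_S$ times distinct monomials of the polynomial ring $\gr R_S$. In that ring $\omega_S\neq0$, since it contains the term $-f_S^2$. Hence the coefficients of (B) vanish. Finally, $\gr\tau$ sends the symbols of the $M_\alpha$ to nonzero multiples of the independent polynomials $\sigma^2a^\alpha$.

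This proves (a). It also shows that $B$ embeds in the product of domains $\mathcal{O}\times T\times\prod_S\gr R_S$. Therefore $B$ is reduced and $\Phi$ is injective. The proof that the symbols span used only \eqref{sums} and \eqref{Brel}. They thus span the commutative algebra defined by these relations, which must then coincide with $B$. This proves (c).

The image of $\Phi$ clearly satisfies the conditions in (b). Conversely, let $(z,y,(r_S))$ satisfy them. After subtracting an element of the image, we may assume that $z=0$. By Lemma \ref{L:Omega} for the set $S$, one then has $r_S=\Omega_S\pi_S(r'_S)$ for some $r'_S\in R$. Subtracting $\Phi(\sum_S\Omega_Sr'_S)$, we may assume in addition that all $r_S=0$. Now $y\in\tau(K)$, so $y=(\sigma^2-1)h$, where $h$ is a combination of monomials $a_Sa^\beta$ with $a^\beta\in T$. Since $y$ vanishes in every $T_S$, no monomial of $h$ involves only four variables. Hence $h$ is a combination of the $a^\alpha$ with $\alpha\in\mathcal{A}$, and $(0,y,0)$ lies in the image by \eqref{Malpha}.
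\end{proof}

It follows from \eqref{Malpha} and the injectivity of $\Phi$ that $M_\alpha$ does not depend on any of the choices made. For example, $\Omega_{1234}P_{01}=\Omega_{0134}P_{12}$ when $n\geq4$. The span of the $M_\alpha$ is the ideal $N=K\cap\bigcap_S\ker\pi_S$, and there is an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow N\longrightarrow K\longrightarrow\bigoplus_S\Omega_SR_S\longrightarrow0.
\end{equation}

\subsection{Hilbert series and minimal prime ideals}
Let $H_{R(n)}$ and $H_{Z(n)}$ be the Hilbert series of the associated graded algebras. The second one is given in closed form in \cite{CGPV}.

\begin{proposition}
For $n\geq3$, one has
\begin{multline*}
H_{R(n)}(t)=H_{Z(n)}(t)+\binom{n+1}{4}\frac{t^6}{(1-t^2)^6(1-t^3)}\\
+\sum_{s=5}^{n+1}\binom{n+1}{s}\sum_{m\geq3}\left[\binom{2m-1}{s-1}-s\binom{m}{s-1}\right]t^{2m+2}.
\end{multline*}
\end{proposition}

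\begin{proof}
The three terms count the three families. The bracket is the number of compositions of $2m$ into $s$ positive parts, all smaller than $m$.
\end{proof}

\begin{proposition}
The algebra $R(n)$ is Noetherian and has no nonzero nilpotent elements. For $n\geq4$ it has exactly $\binom{n+1}4+2$ minimal prime ideals, namely $\ker\rho$, $\ker\tau$ and the $\ker\pi_S$. It then has zero divisors, since $\Omega_SF_\gamma=0$ whenever $\gamma\not\subset S$.
\end{proposition}

\begin{proof}
The first claim holds because $B$ is finitely generated, commutative and reduced. The listed ideals have domains as quotients and have intersection zero. So it suffices to see that none contains another. The element $\Omega_S$ lies in $\ker\rho$ and in $\ker\pi_{S'}$ for $S'\neq S$, but not in $\ker\tau$ or $\ker\pi_S$. The element $F_S$ lies in $\ker\tau$, but not in $\ker\rho$ or $\ker\pi_S$. For $e\notin S$ and $m\neq e$, the element $P_{em}$ lies in $\ker\pi_S$, but not in $\ker\rho$ or $\ker\tau$. Finally, $\Phi(\Omega_SF_\gamma)=0$ if $\gamma\not\subset S$.
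\end{proof}

\section{The center and the central quotients}

\subsection{The center}
Let $\mathcal{C}=\C[P_{00},\ldots,P_{nn}]$. The statement on $Z(n)$ in the following lemma is a special case of results of Knop \cite{Knop}, and the one on $R_S$ parallels \cite{BH}. We give a direct proof.

\begin{lemma}\label{L:center}
The center of $Z(n)$ is the polynomial ring $\mathcal{C}$, and $Z(n)$ is a free $\mathcal{C}$-module. The center of $R_S$ is the polynomial ring in $\Omega_S$ and the four $P_{ii}$, $i\in S$.
\end{lemma}

\begin{proof}
The map $\mu=(p_{00},\ldots,p_{nn}):\g^n\to\C^{n+1}$ has a polynomial section. To see this, fix nonzero numbers $b_i$ with $b_1=1$ and $b_1+\cdots+b_n=1$, and take
\[
v_i=\begin{pmatrix}t_i&b_i\\(c_i-t_i^2)/b_i&-t_i\end{pmatrix},\qquad t_2=1,\quad t_3=\cdots=t_n=0.
\]
Then $p_{ii}=2c_i$ for $i\in[n]$, and $p_{00}=2\big(2t_1+1-1/b_2+\sum_ic_i/b_i\big)$, which can be solved for $t_1$. In particular, the $p_{ii}$ are algebraically independent.

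Let $h\in\mathcal{O}$ be Poisson central. At a generic point $v$, the differentials of the invariants cut out the tangent space of the $G$-orbit. The Hamiltonian vector field of $h$ is therefore tangent to the orbit, that is, $[v_i,\nabla_ih]=[v_i,\xi]$ for some $\xi\in\g$ and all $i\in[n]$. Thus $\nabla_ih\in\xi+\C v_i$. The invariance of $h$ gives $\sum_i[v_i,\nabla_ih]=0$, so $\xi\in\C v_0$. This shows that $dh\wedge dp_{00}\wedge\cdots\wedge dp_{nn}=0$. Near the section, $\mu$ is a submersion and $h$ is locally constant on its fibres. Hence $h$ coincides on an open set, and so everywhere, with the polynomial in the $p_{ii}$ that is obtained by restricting $h$ to the section. By induction on the degree, every central $z\in Z(n)$ is a polynomial in the $P_{ii}$ of filtration degree at most that of $z$.

The functions $p_{11},\ldots,p_{nn}$ cut out a product of nilpotent cones, which is reduced and irreducible and on which $p_{00}$ is not zero. So the $p_{ii}$ form a regular sequence, and $\C[\g^n]$ is free over $\C[p_{00},\ldots,p_{nn}]$. The same is true of its graded direct summand $\mathcal{O}$, and a homogeneous basis of $\mathcal{O}$ lifts to a basis of $Z(n)$ over $\mathcal{C}$.

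If $z$ is central in $R_S$, the case $n=3$ gives $z=q+\Omega_Sz'$, with $q$ a polynomial in the $P_{ii}$ and $\deg z'<\deg z$. As $R_S$ is a domain, $z'$ is central, and induction applies. The five generators are algebraically independent because $R_S$ is a domain and the $P_{ii}$ are independent modulo $\Omega_S$.
\end{proof}

\begin{proposition}\label{P:center}
The center of $R(n)$ has a basis consisting of the elements
\[
\prod_{i\in I}P_{ii}^{k_i},\qquad\quad \Omega_S^{\,k}\prod_{i\in S}P_{ii}^{k_i}\quad(k\geq1),\qquad\quad M_\alpha\quad(\alpha\in\mathcal{A}),
\]
where $k_i\in\N$. It is generated by the $P_{ii}$ and the $\Omega_S$ if and only if $n=3$.
\end{proposition}

\begin{proof}
A commutator $[M_\alpha,r]$ lies in $N$ and in $\ker\tau$, so it vanishes. Let $z$ be central. By Lemma \ref{L:center}, there is a unique element of $\mathcal{C}$ whose subtraction brings $z$ into $K$. Then $\pi_S(z)$ is central and divisible by $\Omega_S$. Hence there is a unique combination of elements of the second kind whose subtraction brings $z$ into $N$. This proves the first claim.

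Let $\mathcal{D}$ be the subalgebra generated by the $P_{ii}$ and the $\Omega_S$. For $n=3$ it is the center, as $\mathcal{A}$ is empty. For $n\geq4$, the map $\pi_{I'}$ with $|I'|=5$ sends the center onto the center and $\mathcal{D}$ into its counterpart. It is therefore enough to treat $n=4$.

A monomial in the generators of $\mathcal{D}$ is either a basis element of the first two kinds or a multiple of one of the elements $\Omega_S\Omega_{S'}$ with $S\neq S'$, or $\Omega_SP_{ii}$ with $i\notin S$. These elements lie in $N$, so they generate $\mathcal{D}\cap N$ as a $\mathcal{D}$-module. Consider the ten points of $\C^5$ that have two coordinates equal to $2$ and three equal to $-1$. Let $E:N\to\C^{10}$ evaluate the polynomial $\tau(z)/(\sigma^2-1)$ at these points. The map $E$ is onto, because $N$ is an ideal, $E(M_\alpha)$ has no zero coordinate, and $T$ separates the points. At each of the points, $\sigma=1$, $\tau(\Omega_S)=0$ and $\tau(P_{ii})=4$. Thus $E(\mathcal{D}\cap N)$ is spanned by the five vectors $E(\Omega_SP_{ii})$ with $i\notin S$, and $N\not\subset\mathcal{D}$.
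\end{proof}

\subsection{Fixed values of the Casimir operators}
In applications, $C^1,\ldots,C^n$ and $C^{[n]}$ often act as scalars. For $c\in\C^I$, let $\mathfrak{m}$ be the ideal of $\mathcal{C}$ generated by the $P_{ii}-c_i$. Put $R_c=R(n)/\mathfrak{m}R(n)$ and $Z_c=Z(n)/\mathfrak{m}Z(n)$. The next result measures exactly how far \eqref{Racah} is from defining $Z_c$.

\begin{proposition}
If at least five of the $c_i$ are nonzero, the kernel of $R_c\to Z_c$ is central and has dimension $2^n-n-1$. Otherwise it is infinite-dimensional.
\end{proposition}

\begin{proof}
Since $Z(n)$ is free over $\mathcal{C}$, the kernel is $K/\mathfrak{m}K$. Suppose that $c_i=0$ outside some $S$. By \eqref{sequence}, $K/\mathfrak{m}K$ maps onto a copy of $R_S/(P_{ii}-c_i:i\in S)$, which is infinite-dimensional by Lemma \ref{L:rank1}.

Suppose now that five of the $c_i$ are nonzero. Each $\Omega_SR_S$ is annihilated by some $P_{ii}\notin\mathfrak{m}$. Hence $K/\mathfrak{m}K\cong N/\mathfrak{m}N$, and the kernel is central. By \eqref{Malpha}, $N$ is isomorphic as a $\mathcal{C}$-module to the ideal $\mathfrak{a}$ of $T$ spanned by the $a^\alpha$, $\alpha\in\mathcal{A}$.

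Write $y_{ij}=\tau(P_{ij})$. Because of the relations $y_{ij}y_{kl}=y_{ik}y_{jl}$, at any point of $\operatorname{Spec}T$ either at most one $y_{ij}$ with $i<j$ is nonzero or, after relabelling, $y_{01}y_{02}\neq0$. Put $\varepsilon=y_{12}/(y_{01}y_{02})=1/(2a_0^2)$. Then $y_{jk}=\varepsilon y_{0j}y_{0k}$ for $j\neq k$ in $[n]$, and so
\[
T[(y_{01}y_{02})^{-1}]=\C[y_{01}^{\pm1},y_{02}^{\pm1},y_{03},\ldots,y_{0n},\varepsilon]
\]
is the ring of a smooth chart. In this chart,
\[
y_{00}=-\sum_{j\in[n]}y_{0j},\qquad y_{jj}=-y_{0j}(1-\varepsilon y_{00}-\varepsilon y_{0j}).
\]

The $y_{ii}$ have no common zero in the chart. Indeed, at such a zero all nonzero $y_{0j}$ would equal $1/\varepsilon$, contradicting $y_{00}=0$. Nor do they all vanish at a point where exactly one $y_{ij}$ with $i<j$ is nonzero. Their only common zero is thus the origin, and the graded algebra $T$ is a finite $\mathcal{C}$-module. By Lemma \ref{L:graph}, its dimension in degree $2r$ is
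\[
\binom{2r+n}{n}-(n+1)\binom{r+n-1}{n}\sim(2^n-n-1)\frac{r^n}{n!}.
\]
Hence $T$, and with it $\mathfrak{a}$, has rank $2^n-n-1$ over $\mathcal{C}$.

Every point of $\operatorname{Spec}T$ over $c$ lies in a chart of the above kind, and at least four of the $y_{0j}$, $j\in[n]$, are nonzero there. Up to a constant,
\[
a^\alpha=\varepsilon^{|\alpha|/2-\alpha_0}\prod_{j\in[n]}y_{0j}^{\alpha_j}.
\]
The exponent of $\varepsilon$ is positive for $\alpha\in\mathcal{A}$. It equals $1$ if $\alpha_0=2$, $\alpha_j=1$ for four indices with $y_{0j}\neq0$, and the other entries vanish. So $\mathfrak{a}$ is generated by $\varepsilon$ near the point. Thus $\mathfrak{a}_{\mathfrak{m}}$ is an invertible ideal of the regular domain $T_{\mathfrak{m}}$, which is a finite extension of $\mathcal{C}_{\mathfrak{m}}$. It is then a maximal Cohen--Macaulay module over the regular local ring $\mathcal{C}_{\mathfrak{m}}$, and hence free. Therefore $\dim\mathfrak{a}/\mathfrak{m}\mathfrak{a}=2^n-n-1$.
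\end{proof}

\section{Minimal presentations}
The list \eqref{Racah} contains on the order of $n^5$ relations. We finish by determining how many are needed. Put
\[
d=\binom{n+1}{2},\qquad r_0=\binom d2-\binom n3.
\]

\begin{proposition}
The algebra $R(n)$ has a presentation with $d$ generators and $r_0+2\binom{n+1}4$ relations. The centralizer $Z(n)$ has a presentation with $d$ generators and $r_0+3\binom{n+1}4$ relations. No presentation of either algebra has fewer generators or fewer relations.
\end{proposition}

\begin{proof}
Let $V$ be the space with basis $P_{ij}$, $i<j\in I$. It also has the basis $P_{ij}$, $i\leq j\in[n]$. The relations \eqref{Ra} define a linear map from $\Lambda^2V$ onto the space with basis $F_{ijk}$, $i<j<k\in[n]$. Eliminating the $F_{ijk}$ leaves the kernel of this map, that is, $r_0$ independent commutator relations. By Lemma \ref{L:sym} and \eqref{Xsym}, one obtains $R(n)$ by adding $X(ij|kl)=0$ and $X(ik|jl)=0$ for each set $\{i<j<k<l\}\subset I$. One obtains $Z(n)$ by adding further the relations $\Omega_S=0$.

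Let $\mathfrak{n}$ be the ideal generated by $V$ in the free algebra on $V$. All these relations lie in $\mathfrak{n}^2$; for $\Omega_S$ this follows from \eqref{images}. They are linearly independent modulo $\mathfrak{n}^3$. Indeed, in a combination that lies in $\mathfrak{n}^3$, the coefficients of the $\Omega_S$ vanish, because $\tau(\Omega_S)$ has lowest term $-4a_S$ and $\tau$ annihilates the other relations. The coefficients of the $X$'s vanish next, because their images in the symmetric algebra of $V$ are independent quadrics. What remains is a combination of independent commutator relations.

Let $A$ be either algebra, augmented by $P_{ij}\mapsto0$. Let $\mathfrak{l}$ be its ideal of relations and $r$ the number of relations listed. Since $\mathfrak{l}\subset\mathfrak{n}^2$, one has
\[
\Tor_1^A(\C,\C)=\mathfrak{n}/\mathfrak{n}^2,\qquad\Tor_2^A(\C,\C)=\mathfrak{l}/(\mathfrak{n}\mathfrak{l}+\mathfrak{l}\mathfrak{n}).
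\]
By the above, these spaces have dimensions $d$ and $r$. Any presentation with $d'$ generators and $r'$ relations yields, after the generators are shifted into the augmentation ideal, an exact sequence $A^{r'}\to A^{d'}\to A\to\C\to0$. Hence $d'\geq d$ and $r'\geq r$.
\end{proof}

In particular, the kernel of $R(n)\to Z(n)$ cannot be generated by fewer than the $\binom{n+1}4$ elements found in \cite{CGPV}.

\section{Conclusion}
The algebra defined by the higher rank Racah relations has been described in every rank. It is glued from the diagonal centralizer of $\mathfrak{sl}_2$, one rank one Racah algebra for each choice of four among $n+1$ indices, and a toric algebra of one-dimensional representations. This description led to a basis, the Hilbert series, the minimal primes, the center and the shortest presentations. The realizations by Dunkl operators and on the sphere come from tensor products of $\mathfrak{su}(1,1)$ representations, so they see only the first of these components. It would be interesting to know whether the higher rank Askey--Wilson algebras decompose in a similar way.

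\end{document}
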